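\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mcl}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\D}{\mathrm{D}}
\def\d{{\mathrm{d}}}

\title[The exact speed in the CLT for the RWRC]{The exact speed of convergence in the central limit theorem for the random walk among random conductances}
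\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the random walk among i.i.d.\ uniformly elliptic conductances on $\Z^d$, averaged over the environment, we prove a Berry--Esseen estimate with speed $t^{-1/2}$ in every dimension, without logarithmic correction, and we compute the asymptotic constant. The estimate comes from a local limit theorem whose relative error has order $t^{-1/2}$ for $d=1$, $t^{-1}\log t$ for $d=2$, and $t^{-1}$ for $d\ge3$. These orders are attained for every non-constant law of the conductances. For $d \ge 2$, they are also the exact speed of the central limit theorem in Diophantine directions.
\end{abstract}

\maketitle

\section{Introduction}

Seen from far away, a conducting medium with independent microscopic fluctuations behaves like a homogeneous one. For the random walk among random conductances, this is expressed by the central limit theorem of \cite{KV,DFGW}. The Berry--Esseen problem asks how fast the distribution function of a projection of the walk approaches the Gaussian one. Along a coordinate axis, the lattice forbids any speed better than $t^{-1/2}$.

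The first answer was given by Mourrat \cite{M12}, for i.i.d.\ uniformly elliptic conductances and under the measure averaged over the environment. Up to logarithms, he obtained the speed $t^{-1/10}$ when $d\le2$ and $t^{-1/5}$ when $d\ge3$. Andres and Neukamm \cite{AN} improved this to $(t^{-1}\log t)^{1/5}$ for $d=2$ and $t^{-1/5}$ for $d=3$, and also treated degenerate conductances. Both papers use a Berry--Esseen theorem for martingales, whose exponent $1/5$ cannot be improved \cite{M13}. Martingale methods give better rates for smooth test functions \cite{M14}.

Stronger bounds follow from the homogenization of the heat kernel in a fixed environment. In continuous space, this was carried out by Armstrong, Kuusi and Mourrat \cite[Theorem~9.11]{AKM}. As noted in \cite{AN}, their estimate suggests the speed $t^{-1/2}$ for $d \ge 2$, with a logarithmic loss when $d=2$. On the lattice, Dario and Gu \cite[Theorem~1]{DG} proved a local limit theorem with relative error $t^{-1/2+\delta}$, for every $\delta>0$ and $d\ge2$, which even covers percolation clusters. It implies a Berry--Esseen estimate with the same speed, and this is the best one we know of in our setting.

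Estimates in a fixed environment are limited by the fluctuations of the heat kernel, and one can hope to do better after averaging. For elliptic equations, averaged Green functions were studied in \cite{CS}, and a gain due to averaging was found by Bourgain \cite{B} at small ellipticity contrast; see also \cite{KiL,KeL,DLP}. Duerinckx \cite{Du} then showed, without smallness assumption, that averaged solutions of elliptic equations can be described to twice the order available for the solutions themselves.

In this article we determine the size of the error for the averaged law of the walk, in every dimension and at any ellipticity contrast. Its total variation distance to the discretized Gaussian has exact order $t^{-1/2}$ for $d=1$, $t^{-1}\log t$ for $d=2$, and $t^{-1}$ for $d\ge3$. In particular, the Berry--Esseen estimate holds with speed $t^{-1/2}$ in all dimensions. For $d\ge2$, the asymptotic constant is that of the homogenized walk. For $d=1$, it is strictly larger once the disorder exceeds an explicit threshold.

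\section{Notations and results}
\label{s:results}

Let $\ee_1,\ldots,\ee_d$ be the canonical basis of $\R^d$, and let $\mathbb{B}$ be the set of nearest-neighbor edges of $\Z^d$. We label the endpoints $\un e,\ov e$ of an edge $e$ so that $\ov e-\un e$ is a basis vector, and put $\nabla f(e)=f(\ov e)-f(\un e)$. The environment $\omega=(\omega_e)_{e\in\mathbb{B}}$ has law $\P$, with expectation $\E$. Our assumptions are those of \cite{M12}:
\begin{itemize}
\item[(H1)] the conductances $\omega_e$ are i.i.d.,
\item[(H2)] they take values in $[1,M]$, for some finite $M$.
\end{itemize}
Given $\omega$, the walk $(X_t)_{t\ge0}$ has generator
$$
Lf(x)=\sum_{y\sim x}\omega_{x,y}(f(y)-f(x)),
$$
semi-group $P_t$, and symmetric transition kernel $p_t(x,y)$. We write $\ov\P$ and $\ov\E$ for the law and expectation of the walk started at $0$ and averaged over $\omega$, and set
$$
\ov p_t(x)=\ov\P[X_t=x]=\E[p_t(0,x)].
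$$
By \cite{KV} and the symmetries of the lattice, $X_t/\sqrt t$ converges under $\ov\P$ to a centered Gaussian vector with covariance $\sigma^2 I$, where $\sigma^2=2a$ and $a\in[1,M]$. When $d=1$, one has $a=\E[1/\omega_e]^{-1}$. Let
$$
g_t(x)=(4\pi a t)^{-d/2}e^{-|x|^2/(4at)}.
$$
With $\Phi$ the standard normal distribution function and $\xi\in\R^d$ a unit vector, the quantity estimated in \cite{M12} is
$$
K_t(\xi)=\sup_{x\in\R}\ \left|\ov\P\big[\xi\cdot X_t\le\sigma x\sqrt t\big]-\Phi(x)\right|.
$$
Our results involve the function defined for $t\ge1$ by
$$
r(t)=\frac1t\int_0^t(1+s)^{-d/2}\,\d s\asymp
\left|
\begin{array}{ll}
t^{-1/2}&\text{if }d=1,\\
t^{-1}\log(1+t)&\text{if }d=2,\\
t^{-1}&\text{if }d\ge3.
\end{array}
\right.
$$

The group $\{\xi\cdot x : x\in\Z^d\}$ is either dense in $\R$, in which case we set $h(\xi)=0$, or equal to $h(\xi)\Z$ for some $h(\xi)>0$. We call $\xi$ \emph{Diophantine} if
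\begin{equation}
\label{dioph}
\inf_{n\in\Z^d\setminus\{0\}}|n|\,|n^\perp|>0,\qquad\text{where }n^\perp=n-(n\cdot\xi)\xi.
\end{equation}
For $d=2$, this means that the slope of $\xi$ is badly approximable, as is $\sqrt2$ for instance. For $d\ge3$, almost every $\xi$ is Diophantine by the Borel--Cantelli lemma, since the set of $\xi$ with $|n|\,|n^\perp|\le1$ has measure $O(|n|^{-2(d-1)})$. Finally, for $d=1$ we put $v=\var[a/\omega_e]$, and we define
$$
\kappa=
\left|
\begin{array}{ll}
v\,e^{-1+1/v}&\text{if }d=1\text{ and }v>1,\\
1&\text{otherwise.}
\end{array}
\right.
$$

\begin{thm}
\label{main}
\begin{itemize}
\item[(i)] There exists $C=C(d,M)$ such that $K_t(\xi)\le Ct^{-1/2}$ for every $t\ge1$ and every unit vector $\xi$. Moreover,
$$
\lim_{t\to\infty}\sqrt t\,K_t(\xi)=\frac{\kappa\,h(\xi)}{2\sigma\sqrt{2\pi}}.
$$
\item[(ii)] If $d\ge2$ and $\xi$ is Diophantine, then $K_t(\xi)=O(r(t))$.
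\item[(iii)] If $\var[\omega_e]>0$, there exists $c>0$ such that $K_t(\xi)\ge c\,r(t)$ for every $\xi$ and all large $t$.
\end{itemize}
\end{thm}

The theorem rests on a local limit theorem.

\begin{thm}
\label{local}
For every $\alpha>0$, there exists $C=C(d,M,\alpha)$ such that, for all $t\ge1$ and $x\in\Z^d$,
\begin{equation}
\label{e:local}
|\ov p_t(x)-g_t(x)|\le C\,r(t)\,t^{-d/2}\,e^{-\alpha|x|/\sqrt t}.
\end{equation}
If $\var[\omega_e]>0$, then $\sum_x|\ov p_t(x)-g_t(x)|\asymp r(t)$ as $t\to\infty$.
\end{thm}

In dimension one, the disorder and the lattice contribute at the same order, and we identify the first correction.

\begin{thm}
\label{dim1}
Let $d=1$. Uniformly over those $x$ for which $\sigma x\sqrt t\in\Z+\frac12$,
$$
\ov\P\big[X_t\le\sigma x\sqrt t\big]=\Phi(x)-\frac{v}{4\sigma\sqrt t}\,x|x|\,\Phi'(x)+O(t^{-1}).
$$
\end{thm}

\noindent\textbf{Notations.} The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $\D$ is the gradient on $\R^d$. The positive constants $c,C$ may vary from line to line. In upper bounds, they depend only on $d$, $M$ and the parameters fixed in the statement at hand. For $t\ge0$, let
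$$
\Gamma_t^\alpha(x)=(1+t)^{-d/2}\exp\left(-\alpha|x|/\sqrt{1+t}\right).
$$
We write $F\lesssim G\,\Gamma_t(x)$ to mean that \emph{for every} $\alpha>0$ there is $C_\alpha$ such that $F\le C_\alpha\,G\,\Gamma_t^\alpha(x)$. Such bounds absorb polynomial and exponential factors in $|x|/\sqrt{1+t}$, as well as shifts of $x$ of size $O(\sqrt{1+t})$.

\section{Structure of the proof}
\label{s:structure}

Instead of approximating the walk by a martingale, we compare its laws at times $t$ and $2t$. For $\zeta\in\CC^d$, let
$$
u_t(\zeta)=\sum_x p_t(0,x)e^{i\zeta\cdot x},\qquad\varphi_t(\zeta)=\E[u_t(\zeta)],\qquad\gamma_t(\zeta)=e^{-at\,\zeta\cdot\zeta}.
$$
These are entire functions. The dot product and the covariance $\cov[F,G]=\E[FG]-\E[F]\E[G]$ are always understood to be bilinear.

\begin{lem}
\label{l:double}
The function $\varphi_t$ is even, and
\begin{equation}
\label{double}
\varphi_{2t}=\varphi_t^2+V_t,\qquad\text{where }V_t(\zeta)=\cov[u_t(\zeta),u_t(-\zeta)].
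\end{equation}
\end{lem}

\begin{proof}
By symmetry of the kernel and translation invariance of $\P$, we have $\ov p_t(x)=\E[p_t(x,0)]=\ov p_t(-x)$, and
$$
\ov p_{2t}(x)=\sum_y\E[p_t(y,0)p_t(y,x)]=\sum_y\E[p_t(0,-y)p_t(0,x-y)].
$$
Multiplying by $e^{i\zeta\cdot x}$ and summing gives $\varphi_{2t}(\zeta)=\E[u_t(-\zeta)u_t(\zeta)]$.
\end{proof}

The Gaussian satisfies $\gamma_{2t}=\gamma_t^2$. The defect $V_t$ is \emph{quadratic} in the fluctuations of the heat kernel, which have relative size at most of order $r(t)^{1/2}$. This is the source of the rate $r(t)$. Time reversal is a classical tool for this model \cite{KV,DFGW}, and iterating over geometric time scales is the usual renormalization approach to the central limit theorem, used for random environments in \cite{BK}.

When (\ref{double}) is iterated, the errors made on cumulants of order six and more are damped, but those made on the fourth cumulant add up. We therefore single out
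$$
Q_t=\sup_{|\xi|=1}\left|\ov\E[(\xi\cdot X_t)^4]-3S_t^2\right|,\qquad\text{where }S_t=\ov\E[(\xi\cdot X_t)^2].
$$
By the symmetries of the lattice, $S_t$ does not depend on the unit vector $\xi$.

\begin{prop}
\label{p:iter}
Let $\rho(t)$ be either $t^{-1/2}$ or $r(t)$. If $Q_t\le Ct^2\rho(t)$ for all $t\ge1$, then
$$
|\ov p_t(x)-g_t(x)|\lesssim\rho(t)\,\Gamma_t(x)\qquad(t\ge1,\ x\in\Z^d).
$$
The assumption is satisfied when $\rho(t)=t^{-1/2}$.
\end{prop}

We use this proposition twice. Its conclusion for $\rho(t)=t^{-1/2}$ is an input in the proofs of the next two statements.

\begin{prop}
\label{p:fourth}
For all $t\ge1$, one has $Q_t\le Ct^2r(t)$.
\end{prop}

\begin{prop}
\label{p:lower}
If $\var[\omega_e]>0$, there exists $c>0$ such that $S_t-\sigma^2t\ge c\,t\,r(t)$ for all large $t$.
\end{prop}

We now derive Theorems~\ref{local} and~\ref{main} from these propositions and Theorem~\ref{dim1}. Recall that, by Poisson summation, every Schwartz function $\psi$ satisfies
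\begin{equation}
\label{poisson}
t^{-d/2}\sum_{x\in\Z^d}\psi(x/\sqrt t)=\int_{\R^d}\psi+O(t^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{local}]
Propositions~\ref{p:iter} and~\ref{p:fourth} give (\ref{e:local}), and the upper bound on the sum follows. Assume that $\var[\omega_e]>0$. By Proposition~\ref{p:lower} and (\ref{poisson}), for large $t$,
$$
\sum_x\frac{(\xi\cdot x)^2}{t}\,(\ov p_t(x)-g_t(x))\ge c\,r(t).
$$
By (\ref{e:local}), the absolute values of the terms with $|x|\ge A\sqrt t$ add up to at most $Ce^{-A}r(t)$. Fix $A$ large, and $F\in C_c^\infty(\R)$ such that $0\le F(s)\le s^2$, with $F(s)=s^2$ on $[-A,A]$. Then, with a smaller $c$,
\begin{equation}
\label{testF}
\sum_xF(\xi\cdot x/\sqrt t)\,(\ov p_t(x)-g_t(x))\ge c\,r(t).
\end{equation}
Since $F$ is bounded, this proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X^\circ$ be the walk with all conductances equal to $a$, and let $K_t^\circ(\xi)$ be the corresponding distance. Theorem~\ref{local} applies to both $X$ and $X^\circ$, with the same $g_t$. If $n=\lfloor t\rfloor$, then $\sum_x|g_t(x)-g_n(x)|\le C/t$, and the centered normal distribution functions with variances $\sigma^2t$ and $\sigma^2n$ differ by at most $C/t$. Hence
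\begin{equation}
\label{compare}
|K_t(\xi)-K_t^\circ(\xi)|+|K_t(\xi)-K_n^\circ(\xi)|\le C\,r(t).
\end{equation}

\emph{Part (i).} The variable $\xi\cdot X_n^\circ$ is a sum of $n$ i.i.d.\ symmetric variables, with variance $\sigma^2$ and bounded third absolute moment. They have maximal span $h(\xi)$ if $h(\xi)>0$, and are non-lattice otherwise. For such sums, the theorems of Berry and Esseen \cite[Sections~XVI.4 and~XVI.5]{F} state that $K_n^\circ(\xi)\le Cn^{-1/2}$ and $\sqrt n\,K_n^\circ(\xi)\to h(\xi)/(2\sigma\sqrt{2\pi})$. With (\ref{compare}), this proves the upper bound for every $d$, and the limit for $d\ge2$.

Let $d=1$, so that $h(\xi)=1$. The distribution function of $X_t$ is constant between consecutive integers, and Theorem~\ref{dim1} gives its value at the midpoint of each such interval. Expanding $\Phi$ around these midpoints, we obtain
$$
\lim_{t\to\infty}\sigma\sqrt t\,K_t(\xi)=\sup_{x\in\R}\ \Phi'(x)\left(\frac12+\frac{vx^2}{4}\right)=\frac{1}{2\sqrt{2\pi}}\ \sup_{s\ge0}\ (1+vs)e^{-s}.
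$$
The last supremum is reached at $s=0$ if $v\le1$, and at $s=1-1/v$ otherwise. It equals $\kappa$.

\emph{Part (ii).} By (\ref{compare}), it suffices to show that $K_t^\circ(\xi)=O(1/t)$. Constants may now depend on $\xi$. The characteristic function of $X_t^\circ$ is $\varphi_t^\circ(k)=\exp(-2at\sum_j(1-\cos k_j))$, and the smoothing inequality \cite[Section~XVI.3]{F} gives
$$
K_t^\circ(\xi)\le C\int_0^{\sqrt t}\left|\varphi_t^\circ(s\xi)-e^{-ats^2}\right|\frac{\d s}{s}+\frac Ct.
$$
For $s\le1$, the difference is at most $Cts^4e^{-cts^2}$, which contributes $O(1/t)$. For $s\ge1$, let $2\pi n$ be a point of $2\pi\Z^d$ closest to $s\xi$. Then $|n|\le s$ and
$$
\varphi_t^\circ(s\xi)\le\exp\left(-ct(s-2\pi n\cdot\xi)^2-ct|n^\perp|^2\right).
$$
The Gaussian term and the case $n=0$ give exponentially small contributions. If $n\ne0$, then $1/s\le1/|n|\le C|n^\perp|$ by (\ref{dioph}). The rest of the integral is thus at most
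$$
\frac Ct\sum_{0<|n|\le\sqrt t}\sqrt t\,|n^\perp|\,e^{-ct|n^\perp|^2}.
$$
Applying (\ref{dioph}) to differences shows that the points $\sqrt t\,n^\perp$, for $|n|\le\sqrt t$, are at mutual distance at least $c$. The sum is therefore bounded uniformly in $t$.

\emph{Part (iii).} By (\ref{testF}) and (\ref{poisson}), for large $t$ and uniformly in $\xi$,
$$
\ov\E\big[F(\xi\cdot X_t/\sqrt t)\big]-\int F(\sigma x)\,\d\Phi(x)\ge c\,r(t).
$$
After an integration by parts, the left-hand side is at most $K_t(\xi)\int|F'|$.
\end{proof}

\subsection*{Organization of the paper}
Section~\ref{s:fluct} bounds the variance of the heat kernel, and Section~\ref{s:iter} proves Proposition~\ref{p:iter}. From it we deduce, in Section~\ref{s:twoscale}, an expansion of the gradient of the heat kernel. This yields Proposition~\ref{p:fourth} in Section~\ref{s:fourth} and Proposition~\ref{p:lower} in Section~\ref{s:lower}. Theorem~\ref{dim1} is proved in Section~\ref{s:dim1}, by an independent argument. The appendix contains deterministic heat kernel bounds. The only result of quantitative homogenization that we use is Theorem~\ref{t:mo} below.

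\subsection*{On the role of the averaging}
The speed $r(t)$ belongs to the averaged law. We will see in Section~\ref{s:lower} that, for non-constant conductances, the mean of $X_t/\sqrt t$ given the environment has standard deviation at least of order $r(t)^{1/2}$. This is much larger than $t^{-1/2}$ when $d\le2$. In these dimensions, even the upper bound in part (i) of Theorem~\ref{main} thus relies on cancellations between environments.

\section{Fluctuations of the heat kernel}
\label{s:fluct}

We start from bounds valid in every environment, whose proof is recalled in Appendix~\ref{a:hk}.

\begin{lem}
\label{l:hk}
For every $\omega\in[1,M]^{\mathbb{B}}$, $t\ge0$ and $x,y\in\Z^d$,
$$
p_t(x,y)\lesssim\Gamma_t(y-x),\qquad|\partial_tp_t(x,y)|\lesssim(1+t)^{-1}\,\Gamma_t(y-x).
$$
\end{lem}

Let $\mcl E(f,g)=\sum_{b\in\mathbb{B}}\omega_b\nabla f(b)\nabla g(b)$. This equals $-\sum_x f(x)\,Lg(x)$ if $f$ or $g$ has finite support.

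\begin{thm}[\cite{MaO}]
\label{t:mo}
For every edge $e$, there is a random function $G_e:\Z^d\to\R$ such that $-LG_e=\1_{\ov e}-\1_{\un e}$ and, for every finite $p\ge1$, site $z$ and edge $b$,
$$
\|G_e(z)\|_p\le C(1+|z-\un e|)^{1-d},\qquad\|\nabla G_e(b)\|_p\le C(1+|\un b-\un e|)^{-d}.
$$
\end{thm}

For $d\ge2$, this is \cite[Theorem~1]{MaO}, with $G_e$ the gradient along $e$ of the Green function. The logarithmic Sobolev inequality assumed there holds for all i.i.d.\ conductances, by \cite[Lemma~1]{MaO}. For $d=1$, one can take $G_e(z)=\omega_e^{-1}\1_{\{z\ge\ov e\}}$.

The next lemma is a moment version of the large-scale Lipschitz estimates of homogenization theory (see \cite{AKM}, and the H\"older estimate in \cite{MaO}).

\begin{lem}
\label{l:lip}
Let $p\in[1,\infty)$. For every random function $f:\Z^d\to\R$, edge $e$ and $R\ge1$,
$$
\|\nabla f(e)\|_p\le C\max_{|z-\un e|\le R}\left(R^{-1}\|f(z)\|_{2p}+R\,\|Lf(z)\|_{2p}\right).
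$$
\end{lem}

\begin{proof}
Call the maximum $N$. We may assume that $\un e=0$ and $R\ge20$. Let $\chi:\Z^d\to[0,1]$ equal $1$ for $|z|\le R/4$ and $0$ for $|z|\ge R/2$, with $|\nabla\chi|\le C/R$. Write $[f](b)$ for the average of $f$ over the endpoints of $b$, so that $\nabla(fg)=[f]\nabla g+[g]\nabla f$. Since $\nabla f(e)=\mcl E(G_e,\chi f)$, adding and subtracting $\mcl E(\chi G_e,f)$ gives
$$
\nabla f(e)=-\sum_z\chi\,G_e\,Lf+\sum_b\omega_b\nabla\chi\,[f]\,\nabla G_e-\sum_b\omega_b\nabla\chi\,[G_e]\,\nabla f.
$$
The set $\mcl S$ of edges where $\nabla\chi\ne0$ has $O(R^d)$ elements, all at distance of order $R$ from $0$. By Theorem~\ref{t:mo} and H\"older's inequality, the first two sums have $L^p$ norm at most $CN$. For the third, we use the Caccioppoli inequality
$$
\sum_{b\in\mcl S}|\nabla f(b)|^2\le C\sum_{|z|\le R}\left(R^{-2}f(z)^2+R^2(Lf(z))^2\right).
$$
It follows from the identity $\mcl E(\tilde\chi f,\tilde\chi f)=-\sum_z\tilde\chi^2f\,Lf+\sum_b\omega_b(\nabla\tilde\chi(b))^2f(\un b)f(\ov b)$, for a cutoff $\tilde\chi$ equal to $1$ for $|z|\le 2R/3$ and to $0$ for $|z|\ge5R/6$. By the Cauchy--Schwarz inequality, the third sum has $L^p$ norm at most $CR^{-1}\cdot R^{1-d/2}\cdot R^{d/2}N=CN$.
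\end{proof}

Write $\nabla p_t(x,e)=p_t(x,\ov e)-p_t(x,\un e)$. Lemma~\ref{l:lip} with $f=p_t(x,\cdot)$ and $R=\sqrt{1+t}$, together with Lemma~\ref{l:hk}, shows that for every finite $p$ and all $t\ge0$,
\begin{equation}
\label{grad}
\|\nabla p_t(x,e)\|_p\lesssim(1+t)^{-1/2}\,\Gamma_t(\un e-x).
\end{equation}

Following \cite{GO,GNO}, we estimate fluctuations by changing one conductance at a time. Let $\omega^e$ be obtained from $\omega$ by replacing $\omega_e$ with an independent copy $\omega_e'$. For a function $F$ of the environment, put $F^e=F(\omega^e)$ and $\partial_eF=F-F^e$. For $F,G\in L^2(\P)$, we have the Efron--Stein bound
\begin{equation}
\label{es}
|\cov[F,G]|\le\sum_e\|\partial_eF\|_2\,\|\partial_eG\|_2.
\end{equation}
Indeed, when the conductances are revealed one by one, the martingale increment of $F$ associated with $e$ is a conditional expectation of $\partial_eF$. Duhamel's formula gives, for deterministic $f$ of at most exponential growth,
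\begin{equation}
\label{duhamel}
\partial_eP_tf(x)=-(\omega_e-\omega_e')\int_0^t\nabla p_s^e(x,e)\,\nabla P_{t-s}f(e)\,\d s.
\end{equation}
To sum over $e$, we introduce, for $|\beta|\le1/4$,
$$
H_t^\beta(y)=\int_0^t(1+s)^{\beta-1/2}\,\Gamma_s^1(y)\,\d s.
$$
Since $\sum_y\Gamma_s^1(y)\Gamma_{s'}^1(y)\le C(1+\max(s,s'))^{-d/2}$, integrating first over the smaller of the two times yields
\begin{equation}
\label{sumH}
\sum_yH_t^\beta(y)H_t^{\beta'}(y)\le C\int_0^t(1+s)^{\beta+\beta'-d/2}\,\d s.
\end{equation}
We can now prove a parabolic counterpart of \cite[Corollary~1]{MaO}.

\begin{prop}
\label{p:var}
For $t\ge1$ and $x\in\Z^d$, one has $\|p_t(0,x)-\ov p_t(x)\|_2\lesssim r(t)^{1/2}\,\Gamma_t(x)$.
\end{prop}

\begin{proof}
Fix $\alpha>0$ and write $y=\un e$. By (\ref{duhamel}) with $f=\1_x$ and (\ref{grad}) with $p=4$,
$$
\|\partial_ep_t(0,x)\|_2\le C\int_0^t\frac{\Gamma_s^{\alpha+1}(y)\,\Gamma_{t-s}^{\alpha+1}(x-y)}{(1+s)^{1/2}(1+t-s)^{1/2}}\,\d s.
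$$
For $s\le t/2$, the inequality $|x|\le|y|+|x-y|$ bounds the numerator by $C\,\Gamma_s^1(y)\Gamma_t^\alpha(x)$. The range $s\ge t/2$ is symmetric, so
$$
\|\partial_ep_t(0,x)\|_2\le Ct^{-1/2}\,\Gamma_t^\alpha(x)\left(H_t^0(y)+H_t^0(x-y)\right).
$$
We conclude with (\ref{es}) and (\ref{sumH}).
\end{proof}

\section{Doubling the time: a proof of Proposition~\ref{p:iter}}
\label{s:iter}

We first translate the above estimates into Fourier variables. Let $\TT=[-\pi,\pi]^d$.

\begin{lem}
\label{l:fourier}
Let $\alpha>0$. For $t\ge1$, $k\in\R^d$ and $\eta\in\R^d$ with $|\eta|\le\alpha/\sqrt t$, and with $\zeta=k+i\eta$, one has
\begin{equation}
\label{boundV}
|\varphi_t(\zeta)|+|\gamma_t(\zeta)|\le C,\qquad|V_t(\zeta)|\le C\,r(t),\qquad\int_\TT|V_t(k+i\eta)|\,\d k\le C\,t^{-d/2}r(t).
\end{equation}
If moreover $k\in\TT$, then
\begin{equation}
\label{decayphi}
\sqrt t\,|k|\,\big(|\varphi_t(\zeta)|+|\gamma_t(\zeta)|\big)\le C.
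\end{equation}
\end{lem}

\begin{proof}
The statements on $\gamma_t$ are clear, and $\varphi_t$ is bounded by Lemma~\ref{l:hk}. Let $\tilde u_t=u_t-\varphi_t$, so that $2|V_t(\zeta)|\le\|\tilde u_t(\zeta)\|_2^2+\|\tilde u_t(-\zeta)\|_2^2$. Proposition~\ref{p:var} gives $\|\tilde u_t(\pm\zeta)\|_2\le C\,r(t)^{1/2}$ by the triangle inequality, and
$$
\int_\TT\|\tilde u_t(\pm(k+i\eta))\|_2^2\,\d k=(2\pi)^d\sum_xe^{\mp2\eta\cdot x}\,\var[p_t(0,x)]\le C\,t^{-d/2}r(t)
$$
by Parseval's identity. Finally,
$$
(e^{-i\zeta_j}-1)\varphi_t(\zeta)=\sum_xe^{i\zeta\cdot x}\big(\ov p_t(x+\ee_j)-\ov p_t(x)\big)
$$
is $O(t^{-1/2})$ by (\ref{grad}), while $|e^{-i\zeta_j}-1|\ge|k_j|/\pi$ for $|k_j|\le\pi$. This proves (\ref{decayphi}).
\end{proof}

By Lemma~\ref{l:hk}, we can fix $c_0\in(0,1)$ such that $|\varphi_t(\zeta)-1|\le1/2$ whenever $t\ge1$ and $|\zeta|\le3c_0/\sqrt t$. On this complex ball, let $\ell_t=\log\varphi_t$, so that $|\ell_t|\le\log2$. For $|\zeta|\le2c_0/\sqrt t$, define
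$$
w_t=\ell_{2t}-2\ell_t.
$$
We have $|w_t|<\pi$ and, by (\ref{double}), $e^{w_t}-1=V_t/\varphi_t^2$. Hence $|w_t|\le C\,r(t)$.

We denote by a superscript $(n)$ the homogeneous part of degree $n$ of a Taylor series at $0$. For $\ell_t$ and $w_t$, only even $n\ge2$ occur. Cauchy's estimate on complex lines gives, with $C$ independent of $n$,
\begin{equation}
\label{cauchy}
|w_t^{(n)}(\zeta)|\le C\,r(t)\left(\frac{\sqrt t\,|\zeta|}{2c_0}\right)^n.
\end{equation}
The same bound holds for $\ell_t^{(n)}$ when $t\in[1,2]$. Given $t\ge1$, write $t=2^Jt_0$ with $J$ an integer and $t_0\in[1,2)$, and let $t_j=2^jt_0$. Then
\begin{equation}
\label{telescope}
\frac{\ell_t^{(n)}}{t}=\frac{\ell_{t_0}^{(n)}}{t_0}+\sum_{j=0}^{J-1}\frac{w_{t_j}^{(n)}}{2t_j}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:iter}]
Let $\Delta_t=\varphi_t-\gamma_t$. We will use that $r\le C\rho$, and that $t\,r(t)$ and $t\rho(t)$ are increasing.

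\emph{Step 1: cumulants.} We have $\ell_t^{(2)}(\zeta)=-S_t\,\zeta\cdot\zeta/2$, and thus $w_t^{(2)}(\ee_1)=S_t-S_{2t}/2$. By the central limit theorem and the uniform integrability provided by Lemma~\ref{l:hk}, $S_t/t$ tends to $\sigma^2$. Therefore
\begin{equation}
\label{second}
S_t-\sigma^2t=\sum_{j\ge0}2^{-j}\,w_{2^jt}^{(2)}(\ee_1).
\end{equation}
By (\ref{cauchy}), it follows that $|S_t-\sigma^2t|\le Ct\sum_{j\ge0}r(2^jt)\le Ct\,r(t)$.

Next, $Q_t=24\sup_{|\xi|=1}|\ell_t^{(4)}(\xi)|$. From (\ref{cauchy}) and (\ref{telescope}), we get
$$
Q_t\le Ct\sum_{j=0}^Jt_j\,r(t_j)\le Ct\sum_{j=0}^Jt_j^{1/2}\le Ct^{3/2},
$$
which is the last assertion of the proposition. By equivalence of norms on quartic forms, we also have $|\ell_t^{(4)}(\zeta)|\le CQ_t|\zeta|^4$ on $\CC^d$.

For $n\ge6$ and $|\zeta|\le c_0/\sqrt t$, we use (\ref{cauchy}), (\ref{telescope}) and $r(t_j)\le r(t)\,t/t_j$ to obtain
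$$
|\ell_t^{(n)}(\zeta)|\le C\,2^{-n}\,r(t)\sum_{j=0}^J(t_j/t)^{n/2-2}\le C\,2^{-n}\,r(t).
$$
Summing over $n$ and using the assumption on $Q_t$, we find that $|\ell_t(\zeta)+at\,\zeta\cdot\zeta|\le C\rho(t)$ for $|\zeta|\le c_0/\sqrt t$.

\emph{Step 2: frequencies of order $t^{-1/2}$.} We claim that for every $A>0$,
\begin{equation}
\label{lowfreq}
\sup_{|\zeta|\le A/\sqrt t}|\Delta_t(\zeta)|\le C_A\,\rho(t)\qquad(t\ge1).
\end{equation}
Step 1 gives this for $A=c_0$. By (\ref{double}),
\begin{equation}
\label{recur}
\Delta_{2t}=(\varphi_t+\gamma_t)\Delta_t+V_t.
\end{equation}
In view of (\ref{boundV}), the bound (\ref{lowfreq}) for some $A$ implies the same bound for $\sqrt2A$ and $t\ge2$. The range $t\in[1,2]$ being trivial, the claim follows.

\emph{Step 3: all frequencies.} Fix $\alpha>0$, and let
$$
N(t)=t^{d/2}\sup_{|\eta|\le\alpha/\sqrt t}\ \int_\TT|\Delta_t(k+i\eta)|\,\d k.
$$
By (\ref{decayphi}), there is $A$ such that $|\varphi_t+\gamma_t|\le2^{-2-d/2}$ on the part of this domain where $|k|\ge A/\sqrt t$. The remaining values of $k$ form a set of volume at most $Ct^{-d/2}$, on which (\ref{lowfreq}) applies. Integrating (\ref{recur}) and using (\ref{boundV}), we get
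$$
N(2t)\le\tfrac14N(t)+C\rho(t).
$$
Since $\rho(2t)\ge\rho(t)/2$, this gives $N(2t)/\rho(2t)\le\frac12N(t)/\rho(t)+C$. As $N$ is bounded on $[1,2]$, we conclude that $N(t)\le C\rho(t)$ for all $t\ge1$.

For $\zeta=k+i\eta$ with $k\in\TT$ and $|\eta|\le\alpha/\sqrt t$, Poisson summation gives
$$
\sum_xg_t(x)e^{i\zeta\cdot x}=\sum_{n\in\Z^d}\gamma_t(\zeta+2\pi n)=\gamma_t(\zeta)+O(e^{-ct}).
$$
By Fourier inversion, $e^{-\eta\cdot x}|\ov p_t(x)-g_t(x)|\le Ct^{-d/2}\rho(t)$. It remains to choose $\eta$ such that $-\eta\cdot x=\alpha|x|/\sqrt t$.
\end{proof}

\section{Expansion of the gradient of the heat kernel}
\label{s:twoscale}

Let $m_t(z)=\sum_xx\,p_t(z,x)\in\R^d$ be the mean position of the walk started from $z$ in a given environment. Since $\ov p_t$ is even, $\E[m_t(z)]=z$. Define
$$
\Psi_t(e)=\nabla m_t(e)=\sum_x(x-\un e)\,\nabla p_t(x,e).
$$
By (\ref{grad}), $\|\Psi_t(e)\|_4\le C$ for all $t\ge0$. From now on, $\eps=1/32$. The following is a two-scale expansion, in which $\Psi$ plays the role of the gradient of the harmonic coordinates. For the elliptic Green function, a statement of this type is \cite[Theorem~5.1]{MoO}.

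\begin{prop}
\label{p:twoscale}
There are random vectors $\Psi(e)$ such that, for $t\ge0$,
\begin{equation}
\label{convPsi}
\|\Psi_t(e)-\Psi(e)\|_4\le C(1+t)^{-\eps},
\end{equation}
and, for $t\ge1$ and $x\in\Z^d$,
\begin{equation}
\label{twoscale}
\big\|\nabla p_t(x,e)-\Psi(e)\cdot\D g_t(\un e-x)\big\|_4\lesssim t^{-1/2-\eps}\,\Gamma_t(\un e-x).
\end{equation}
\end{prop}

\begin{proof}
Let $t\ge1$. Proposition~\ref{p:var} and Proposition~\ref{p:iter} with $\rho(t)=t^{-1/2}$ give $\|p_t(x,z)-g_t(z-x)\|_2\lesssim t^{-1/4}\Gamma_t(z-x)$. Using Lemma~\ref{l:hk} and $\|F\|_8\le\|F\|_2^{1/4}\|F\|_\infty^{3/4}$, we deduce the first of the two bounds
\begin{equation}
\label{L8}
\|p_t(x,z)-g_t(z-x)\|_8\lesssim t^{-2\eps}\,\Gamma_t(z-x),\qquad\|m_t(z)-z\|_8\le Ct^{1/2-2\eps}.
\end{equation}
The second follows by summation against $x-z$.

Fix $x$, an edge $e$ with $\un e=y$, and $T\in[t,2t]$. We apply Lemma~\ref{l:lip}, with $p=4$ and $R=t^{1/2-\eps}$, to
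$$
f(z)=p_t(x,z)-g_t(y-x)-\D g_t(y-x)\cdot(m_T(z)-y).
$$
For $|z-y|\le R$, Taylor's formula for $g_t$ and (\ref{L8}) give
$$
\|f(z)\|_8\lesssim\left(t^{-2\eps}+R^2/t\right)\Gamma_t(y-x).
$$
By Lemma~\ref{l:hk}, $Lm_T(z)=\sum_{x'}(x'-z)\,\partial_Tp_T(z,x')$ is $O(t^{-1/2})$, and so $|Lf(z)|\lesssim t^{-1}\Gamma_t(y-x)$ on the same ball. We obtain
\begin{equation}
\label{twoscaleT}
\big\|\nabla p_t(x,e)-\Psi_T(e)\cdot\D g_t(y-x)\big\|_4\lesssim t^{-1/2-\eps}\,\Gamma_t(y-x).
\end{equation}
Now multiply the expression inside the norm by $x-y$ and sum over $x$. By (\ref{poisson}), $\sum_x(x-y)\otimes\D g_t(y-x)=I+O(t^{-2})$. Hence $\|\Psi_t(e)-\Psi_T(e)\|_4\le Ct^{-\eps}$ for $T\in[t,2t]$. Summing over dyadic times shows that $\Psi_t(e)$ has a limit satisfying (\ref{convPsi}), and (\ref{twoscale}) then follows from (\ref{twoscaleT}).
\end{proof}

\section{The fourth cumulant: a proof of Proposition~\ref{p:fourth}}
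\label{s:fourth}

For $d=1$, Proposition~\ref{p:fourth} is contained in Proposition~\ref{p:iter}, so we assume $d\ge2$. Inserting (\ref{cauchy}) into (\ref{telescope}) would lose a factor $\log t$. We avoid this by showing that the main part of $w_t$ is exactly quadratic in $\zeta$.

Let $t\ge2$ and $\zeta\in\CC^d$ with $|\zeta|\le c_0/\sqrt t$. Define
$$
f(x)=\frac{e^{i\zeta\cdot x}}{\varphi_t(\zeta)}-1-i\zeta\cdot x,\qquad B(\zeta)=P_tf(0).
$$
Then
\begin{equation}
\label{decompu}
\frac{u_t(\zeta)}{\varphi_t(\zeta)}=1+i\zeta\cdot m_t(0)+B(\zeta),
\end{equation}
and the last two terms are centered.

\begin{lem}
\label{l:gain}
For $0\le s\le t$ and every edge $e$, with $y=\un e$,
$$
\|\nabla P_{t-s}f(e)\|_4\le C\,t^{-1/2}\left(\frac{1+s}{t}\right)^{\eps}e^{3|y|/\sqrt{1+s}}.
$$
\end{lem}

\begin{proof}
We have $|f(x)|+\sqrt t\,|\D f(x)|\le Ce^{|x|/\sqrt t}$, and $1/\sqrt t\le2/\sqrt{1+s}$. Writing
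$$
\nabla P_{t-s}f(e)=\sum_x(f(x)-f(y))\,\nabla p_{t-s}(x,e)
$$
and using (\ref{grad}), we bound its norm by $Ct^{-1/2}e^{|y|/\sqrt t}$. This settles the case $s\ge t/2$.

If $s\le t/2$, then (\ref{twoscale}) gives
$$
\|\nabla P_{t-s}f(e)\|_4\le C\,\Big|\sum_xf(x)\,\D g_{t-s}(y-x)\Big|+Ct^{-1/2-\eps}e^{|y|/\sqrt t}.
$$
By the mean value inequality on unit cubes, the sum differs by at most $Ct^{-1}e^{|y|/\sqrt t}$ from
$$
\int_{\R^d}f(x)\,\D g_{t-s}(y-x)\,\d x=i\zeta\left(e^{i\zeta\cdot y}\,\frac{\gamma_{t-s}(\zeta)}{\varphi_t(\zeta)}-1\right).
$$
By (\ref{lowfreq}) with $\rho(t)=t^{-1/2}$, the ratio $\gamma_{t-s}(\zeta)/\varphi_t(\zeta)$ is $1+O(s/t+t^{-1/2})$. The integral is therefore bounded by
$$
Ct^{-1/2}\left(\frac{1+|y|}{\sqrt t}+\frac st\right)e^{|y|/\sqrt t}\le Ct^{-1/2}\left(\frac{1+s}{t}\right)^{1/2}e^{3|y|/\sqrt{1+s}},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fourth}]
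We insert (\ref{grad}) into (\ref{duhamel}), together with either the bound $\|\Psi_{t-s}(e)\|_4\le C$ or Lemma~\ref{l:gain}. This gives
$$
\|\partial_e(\zeta\cdot m_t(0))\|_2\le Ct^{-1/2}H_t^0(\un e),\qquad\|\partial_eB(\pm\zeta)\|_2\le Ct^{-1/2-\eps}H_t^\eps(\un e).
$$
Note that $t^{-\eps}H_t^\eps\le CH_t^0$. By (\ref{es}) and (\ref{sumH}), the covariances $\cov[\zeta\cdot m_t(0),B(\pm\zeta)]$ and $\cov[B(\zeta),B(-\zeta)]$ are thus bounded in modulus by
$$
Ct^{-1-\eps}\int_0^t(1+s)^{\eps-d/2}\,\d s\le C\delta(t),\qquad\text{where }\delta(t)=
\left|
\begin{array}{ll}
t^{-1}&\text{if }d=2,\\
t^{-1-\eps}&\text{if }d\ge3.
\end{array}
\right.
$$
It follows from (\ref{double}) and (\ref{decompu}) that
$$
e^{w_t(\zeta)}=1+\E[(\zeta\cdot m_t(0))^2]+O(\delta(t)).
$$
Since $|w_t|^2\le C\,r(t)^2\le C\delta(t)$, the function $w_t$ differs from a quadratic form by $O(\delta(t))$ on the ball $|\zeta|\le c_0/\sqrt t$. Cauchy's estimate gives $|w_t^{(4)}(\xi)|\le Ct^2\delta(t)$ for unit vectors $\xi$. By (\ref{cauchy}), this also holds for $t\in[1,2]$. Now (\ref{telescope}) yields
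$$
Q_t\le Ct\sum_{j=0}^Jt_j\,\delta(t_j),
$$
which is at most $Ct\log(1+t)$ if $d=2$, and at most $Ct$ if $d\ge3$.
\end{proof}

\section{The mean square displacement: a proof of Proposition~\ref{p:lower}}
\label{s:lower}

Let $Z_t=\ee_1\cdot m_t(0)$. Expanding $e^{w_t}=1+V_t/\varphi_t^2$ to second order shows that $w_t^{(2)}(\ee_1)=\E[Z_t^2]$. All the terms in (\ref{second}) are thus nonnegative, and it suffices to prove that, for large $t$,
\begin{equation}
\label{lowerZ}
\E[Z_t^2]\ge c\,t\,r(t).
\end{equation}
In low dimensions, we will project $Z_t$ on the individual conductances. Arguments of this kind, and the rank-one identity used in the next lemma, are familiar from the study of the effective conductance \cite{W,BSW}. For an edge $e$ parallel to $\ee_1$, let
$$
\mathbf b=\frac12\,\E\left[(\omega_e-\omega_e')^2\,(\ee_1\cdot\Psi(e))\,\Psi^e(e)\right]\in\R^d.
$$
By translation invariance, this vector does not depend on the choice of $e$.

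\begin{lem}
\label{l:b}
One has $\ee_1\cdot\mathbf b\ge\var[\omega_e]/(2M)$.
\end{lem}

\begin{proof}
Let $\psi=\1_{\ov e}-\1_{\un e}$ and $k_s=\langle\psi,P_s^e\psi\rangle_{\ell^2}$. By the spectral theorem, $k_s$ is nonnegative and decreasing. For $\lambda>0$, the function $f=(\lambda-L^e)^{-1}\psi$ satisfies $\nabla f(e)=\langle\psi,f\rangle_{\ell^2}\ge\omega_e'(\nabla f(e))^2$, so that $\langle\psi,f\rangle_{\ell^2}\le1/\omega_e'$. Letting $\lambda\to0$ gives $\int_0^\infty k_s\,\d s\le1/\omega_e'$. In particular, $k_s\le\min(2,1/s)$.

Applying (\ref{duhamel}) to the coordinate functions at the two endpoints of $e$, we get
$$
\Psi_t(e)-\Psi_t^e(e)=-(\omega_e-\omega_e')\int_0^tk_s\,\Psi_{t-s}(e)\,\d s.
$$
Since $\int_0^t(1+s)^{-1}(1+t-s)^{-\eps}\,\d s$ tends to $0$, estimate (\ref{convPsi}) allows us to let $t\to\infty$. Thus $\Psi^e(e)=\vartheta\,\Psi(e)$, where
$$
\vartheta=1+(\omega_e-\omega_e')\int_0^\infty k_s\,\d s\ge\min(1,\omega_e/\omega_e')\ge1/M.
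$$
To conclude, note that $\E[(\omega_e-\omega_e')^2\mid\omega]\ge\var[\omega_e]$, and that $\E[(\ee_1\cdot\Psi(e))^2]\ge1$ because $\E[\Psi(e)]=\ee_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Suppose first that $d\ge3$. Let $\mcl L$ be the generator of the environment viewed by the particle, which is self-adjoint and nonpositive on $L^2(\P)$. Then $Z_t=\int_0^te^{s\mcl L}\mathfrak d\,\d s$, where $\mathfrak d=\omega_{0,\ee_1}-\omega_{0,-\ee_1}$ is not zero. With $\nu$ the spectral measure of $-\mcl L$ associated with $\mathfrak d$,
$$
\E[Z_t^2]=\int\Big(\int_0^te^{-\lambda s}\,\d s\Big)^2\d\nu(\lambda).
$$
This is positive and increasing in $t$, while $t\,r(t)$ is bounded, so (\ref{lowerZ}) holds.

Let now $d\le2$. For $y\in\Z^d$ and $e=(y,y+\ee_1)$, put $z_t(y)=\cov[Z_t,\omega_e]$. Bessel's inequality gives $\var[\omega_e]\,\E[Z_t^2]\ge\sum_yz_t(y)^2$. By exchangeability of $\omega_e$ and $\omega_e'$, and by (\ref{duhamel}),
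$$
z_t(y)=\frac12\E[(\omega_e-\omega_e')\,\partial_eZ_t]=-\frac12\int_0^t\E\left[(\omega_e-\omega_e')^2\,\nabla p_s^e(0,e)\ \ee_1\cdot\Psi_{t-s}(e)\right]\d s.
$$
We replace $\Psi_{t-s}$ by $\Psi$ using (\ref{convPsi}) and (\ref{grad}). For $s\ge1$, we then apply (\ref{twoscale}) in the environment $\omega^e$. This gives
\begin{align*}
\Big|z_t(y)+\int_1^t\mathbf b\cdot\D g_s(y)\,\d s\Big|&\le C\int_0^t\frac{(1+s)^{-\eps}+(1+t-s)^{-\eps}}{(1+s)^{1/2}}\,\Gamma_s^1(y)\,\d s\\
&\le CH_t^{-\eps}(y)+Ct^{1/2-\eps}\,\Gamma_t^1(y).
\end{align*}
By (\ref{sumH}), the sum over $y$ of the square of this error is at most
$$
C\int_0^t(1+s)^{-2\eps-d/2}\,\d s+Ct^{1-2\eps-d/2},
$$
which is $o(t\,r(t))$ since $d\le2$. For the main term, we keep only the times $s\le s'\le2s$ and find, for large $t$,
\begin{align*}
\sum_y\Big(\int_1^t\mathbf b\cdot\D g_s(y)\,\d s\Big)^2&=\int_1^t\!\!\int_1^t\sum_y\frac{(\mathbf b\cdot y)^2}{4a^2ss'}\,g_s(y)g_{s'}(y)\,\d s'\,\d s\\
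&\ge c\,|\mathbf b|^2\int_1^{t/2}s^{-d/2}\,\d s\ge c\,|\mathbf b|^2\,t\,r(t).
\end{align*}
As $\mathbf b\ne0$ by Lemma~\ref{l:b}, this proves (\ref{lowerZ}).
\end{proof}

\section{The first correction in dimension one}
\label{s:dim1}

We prove Theorem~\ref{dim1} by expanding a resolvent in the fluctuations of the resistances. Such expansions go back to the physics literature \cite{Z,DE}. What we need is a bound on the remainder that is uniform in the frequency.

Let $Y_x=a/\omega_{x,x+1}-1$ and $Y=Y_0$. These variables are i.i.d., bounded and centered, with variance $v$. We work in the complex space $L^2(\P)$, with $\langle F,G\rangle=\E[\ov FG]$. Let $\theta$ be the shift of the environment by one site, so that $Y_x\circ\theta=Y_{x+1}$. For $k\in[-\pi,\pi]$, define
$$
UF=e^{ik}\,F\circ\theta,\qquad W=U-1,\qquad q=|e^{ik}-1|^2=4\sin^2(k/2).
$$
The operator $U$ is unitary. Since $\sum_yp_t(x,y)e^{iky}=e^{ikx}\,u_t(k)\circ\theta^x$, the backward equation reads $\partial_tu_t(k)=-W^*\omega_{0,1}Wu_t(k)$. Hence, with $\tau=at$ and $\mcl H=W^*(1+Y)^{-1}W$,
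\begin{equation}
\label{contour}
\varphi_t(k)=\langle1,e^{-\tau\mcl H}1\rangle=\frac1{2\pi i}\int_{\mcl C}e^{\lambda\tau}\,\langle1,(\lambda+\mcl H)^{-1}1\rangle\,\d\lambda.
\end{equation}
Here $\mcl C$ is oriented upwards and consists of the rays $\{\arg\lambda=\pm3\pi/4,\ |\lambda|\ge1/\tau\}$, joined by the arc of radius $1/\tau$ that crosses the positive axis. Note that $\int_{\mcl C}|e^{\lambda\tau}|\,|\d\lambda|\le C/t$. All estimates below are uniform in $k$ and in $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$. For such $\lambda$, one has $|\lambda s+s'|\ge c(|\lambda|s+s')$ whenever $s,s'\ge0$.

Introduce the operators
$$
\mcl A=\lambda+WW^*,\qquad\mcl B=\mcl A+\lambda Y,\qquad\mcl N=|\lambda|+WW^*.
$$
Since $1+Y\ge1/M$, we have $|\langle F,\mcl BF\rangle|\ge c\,\langle F,\mcl NF\rangle$. By the Lax--Milgram lemma, $\mcl B$ is invertible and
\begin{equation}
\label{laxmilgram}
|\langle F,\mcl B^{-1}G\rangle|\le C\,\langle F,\mcl N^{-1}F\rangle^{1/2}\,\langle G,\mcl N^{-1}G\rangle^{1/2}.
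\end{equation}
From $(\lambda+\mcl H)W^*=W^*(1+Y)^{-1}\mcl B$, we get $\lambda(\lambda+\mcl H)^{-1}=1-W^*\mcl B^{-1}W$. We also have the resolvent identity
\begin{equation}
\label{resolvent}
\mcl B^{-1}=\mcl A^{-1}-\lambda\,\mcl A^{-1}Y\mcl A^{-1}+\lambda^2\mcl A^{-1}Y\mcl B^{-1}Y\mcl A^{-1}.
\end{equation}
The constant function $1$ is an eigenvector of $U$ and $U^*$, with $\mcl A1=\lambda+q$, and $\E[Y]=0$. These facts together give
\begin{equation}
\label{selfenergy}
\langle1,(\lambda+\mcl H)^{-1}1\rangle=\frac1{\lambda+q}-\frac{\lambda q}{(\lambda+q)^2}\,\langle Y,\mcl B^{-1}Y\rangle.
\end{equation}

\begin{lem}
\label{l:self}
One has $\displaystyle\langle Y,\mcl B^{-1}Y\rangle=\frac{v}{2\sqrt\lambda}+O(1)$.
\end{lem}

\begin{proof}
As $WW^*=2-U-U^{-1}$, we can write $\mcl A^{-1}=\sum_xR_\lambda(x)U^x$, where
$$
R_\lambda(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{ipx}}{\lambda+2-2\cos p}\,\d p.
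$$
The denominator has modulus at least $c(|\lambda|+p^2)$. Therefore
$$
\sup_x|R_\lambda(x)|\le C|\lambda|^{-1/2},\qquad\sum_x|R_\lambda(x)|^2\le C|\lambda|^{-3/2}.
$$
Moreover, $R_\lambda(0)=1/(\sqrt\lambda\sqrt{\lambda+4})=1/(2\sqrt\lambda)+O(1)$. Let
$$
F_\lambda=Y\mcl A^{-1}Y=\sum_xR_\lambda(x)e^{ikx}\,Y_0Y_x\in L^2(\P).
$$
By (\ref{resolvent}) and independence,
$$
\langle Y,\mcl B^{-1}Y\rangle=vR_\lambda(0)-\lambda R_\lambda(0)^2\,\E[Y^3]+\lambda^2\langle F_{\ov\lambda},\mcl B^{-1}F_\lambda\rangle.
$$
The second term is bounded. By (\ref{laxmilgram}), it remains to show that $\langle F_\lambda,\mcl N^{-1}F_\lambda\rangle\le C|\lambda|^{-2}$. Separating $F_\lambda$ from its mean $vR_\lambda(0)$, we have
$$
\langle F_\lambda,\mcl N^{-1}F_\lambda\rangle\le\frac{v^2|R_\lambda(0)|^2}{|\lambda|}+\sup_z|R_{|\lambda|}(z)|\ \sum_z\left|\cov[\ov{F_\lambda},F_\lambda\circ\theta^z]\right|.
$$
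The covariance of $Y_0Y_x$ and $Y_zY_{z+x'}$ vanishes unless $(z,x')=(0,x)$ or $(z,x')=(x,-x)$. The sum over $z$ is thus at most $C\sum_x|R_\lambda(x)|^2\le C|\lambda|^{-3/2}$, which gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim1}]
The law of $X_t$ is symmetric, so we may assume that $y=\sigma x\sqrt t=x\sqrt{2\tau}$ is a positive half-integer. Then
$$
2\,\ov\P[X_t\le y]-1=\ov\P[|X_t|<y]=\frac1{2\pi}\int_{-\pi}^\pi\varphi_t(k)\,\frac{\sin(ky)}{\sin(k/2)}\,\d k.
$$
We insert (\ref{contour}) and (\ref{selfenergy}). The first term of (\ref{selfenergy}) contributes $e^{-\tau q}$ to $\varphi_t(k)$. On $[-\pi,\pi]$,
$$
\left|\frac{e^{-\tau q}}{\sin(k/2)}-\frac{2e^{-\tau k^2}}{k}\right|\le C(|k|+\tau|k|^3)\,e^{-c\tau k^2}.
$$
Its contribution to the probability is therefore, up to $O(1/t)$,
$$
\frac1\pi\int_\R e^{-\tau k^2}\,\frac{\sin(ky)}{k}\,\d k=2\Phi(x)-1.
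$$
The second term contributes $-\frac1{2\pi i}\int_{\mcl C}e^{\lambda\tau}I(\lambda)\,\d\lambda$, where
$$
I(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi\frac{4\lambda\sin(k/2)\sin(ky)}{(\lambda+q)^2}\,\langle Y,\mcl B^{-1}Y\rangle\,\d k.
$$
We make three replacements, each of which changes $I(\lambda)$ by $O(1)$, uniformly in $y$. First, we replace $\langle Y,\mcl B^{-1}Y\rangle$ by $v/(2\sqrt\lambda)$, using Lemma~\ref{l:self} and $\int_\R|\lambda||k|(|\lambda|+k^2)^{-2}\,\d k=1$. Second, we use
$$
|\lambda|^{1/2}\left|\frac{4\sin(k/2)}{(\lambda+q)^2}-\frac{2k}{(\lambda+k^2)^2}\right|\le\frac{C|\lambda|^{1/2}|k|^3}{(|\lambda|+k^2)^2}\le C.
$$
Third, we extend the integral to $\R$, at a cost of $C|\lambda|^{1/2}/(1+|\lambda|)$. We arrive at
$$
I(\lambda)=\frac{v\sqrt\lambda}{4\pi}\int_\R\frac{2k\sin(ky)}{(\lambda+k^2)^2}\,\d k+O(1)=\frac{vy}4\,e^{-y\sqrt\lambda}+O(1).
$$
The bounded remainder contributes $O(1/t)$ to the contour integral. The inverse Laplace transform of $e^{-y\sqrt\lambda}$ at time $\tau$ is $(y/\tau)\,g_t(y)$. Since $y^2/\tau=2x^2$ and $g_t(y)=\Phi'(x)/(\sigma\sqrt t)$, we have proved that
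$$
2\,\ov\P[X_t\le y]-1=2\Phi(x)-1-\frac{v\,x^2\,\Phi'(x)}{2\sigma\sqrt t}+O(t^{-1}),
$$
as announced.
\end{proof}

\appendix

\section{Deterministic heat kernel bounds}
\label{a:hk}

Lemma~\ref{l:hk} is standard. We derive it from the classical estimate
$$
p_t(x,y)\le\frac{C}{(1+t)^{d/2}}\exp\left(-\frac{|x-y|^2}{C(1+t+|x-y|)}\right),
$$
which holds for all $\omega\in[1,M]^{\mathbb{B}}$ with $C=C(d,M)$; see \cite[Section~3]{CKS} and \cite{De}.

\begin{proof}[Proof of Lemma~\ref{l:hk}]
Fix $\alpha>0$. On a bounded time interval, both bounds hold because the number of jumps is dominated by a Poisson variable and $\partial_tp_t=Lp_t$. We may thus assume that $t$ is large in terms of $\alpha$. The bound on $p_t$ then follows from the display above, by separating the cases $|x-y|\le1+t$ and $|x-y|>1+t$.

For the derivative, let $|\eta|\le\alpha/\sqrt t\le1$, and consider the bounded operator $L_\eta=e^{\eta\cdot x}Le^{-\eta\cdot x}$ on the complex space $\ell^2(\Z^d)$. With $\eta_b=\eta\cdot(\ov b-\un b)$ and $z_b=f(\un b)^*f(\ov b)$, where the star denotes complex conjugation,
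$$
\langle f,-L_\eta f\rangle=\mcl E(f^*,f)-2\sum_b\omega_b\left((\cosh\eta_b-1)\operatorname{Re}z_b-i\sinh\eta_b\operatorname{Im}z_b\right).
$$
Since $|\operatorname{Im}z_b|\le|f(\un b)|\,|\nabla f(b)|$, there is $C_1=C_1(d,M)$ such that
$$
\left|\langle f,-L_\eta f\rangle-\mcl E(f^*,f)\right|\le\tfrac12\left(\mcl E(f^*,f)+C_1|\eta|^2\|f\|_{\ell^2}^2\right).
$$
The numerical range of $A=C_1|\eta|^2-L_\eta$ thus lies in the sector $|\arg z|\le\pi/6$. Such an operator satisfies $\|e^{-sA}\|\le1$ and $\|Ae^{-sA}\|\le C/s$ with a universal constant \cite[Chapter~IX]{K}. It follows that $\|L_\eta e^{tL_\eta/3}\|\le C_\alpha/t$. Now $e^{\eta\cdot(x-y)}\partial_tp_t(x,y)$ is the kernel of
$$
e^{tL_\eta/3}\left(L_\eta e^{tL_\eta/3}\right)e^{tL_\eta/3}.
$$
By the bound on $p_t$, the rows and columns of $e^{tL_\eta/3}$ have $\ell^2$ norm at most $C_\alpha t^{-d/4}$. Hence $e^{\eta\cdot(x-y)}|\partial_tp_t(x,y)|\le C_\alpha t^{-1-d/2}$, and we conclude by optimizing over $\eta$.
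\end{proof}

\end{document}
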